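\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}} \def\RR{{\mathbb R}} \def\CC{{\mathbb C}} \def\HH{{\mathbb H}}
\def\cA{{\mathcal A}} \def\cB{{\mathcal B}} \def\cL{{\mathcal L}}
\def\cS{{\mathcal S}} \def\cW{{\mathcal W}}
\def\sq{\sigma_q} \def\bD{\overline D} \def\one{{\mathbf 1}}
\DeclareMathOperator{\gr}{gr} \DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\St}{St} \DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re} \DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{On the ring of $Gq$-multisummable series}
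\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $q$-analog of Borel-Laplace multisummation due to Marotte and Zhang, and prove the conjecture of Dreyfus and Zhang that it is a ring morphism. The result holds for all multisummable series, whether or not they satisfy a $q$-difference equation, and for every complex $q$ with $|q|>1$. We find the optimal set of levels for a product and determine the units of the ring. As an application, the Stokes operators attached to this summation are Galois automorphisms, and they satisfy a $q$-analog of the Ramis density theorem for arbitrary slopes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the behavior under multiplication of the $Gq$-summation of \cite{Zh,MZ}. We begin with the differential theory, which serves as a model; see \cite{Ba,MR}. A formal power series solution of a meromorphic linear differential equation is multisummable in all directions but finitely many, and its sum is an actual solution. Summation in a fixed direction respects products. For this reason the Stokes matrices, which compare the sums in two directions, belong to the differential Galois group. The Ramis density theorem states that, together with the formal Galois group, they generate a Zariski-dense subgroup.

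Now let $|q|>1$ and $\sq y(x)=y(qx)$. The basic divergent series is
$$\hat E_q(x)=\sum_{n\ge0}(-1)^nq^{n(n-1)/2}x^n,\qquad x\,\sq\hat E_q+\hat E_q=1 .$$
For real $q>1$, Zhang \cite{Zh} summed such series by means of a $q$-Laplace transform whose kernel is a Gaussian function of $\log x$. One level of summation is enough for $\hat E_q$, but $\hat E_q^2$ requires the two levels $1$ and $2$. Marotte and Zhang \cite{MZ} introduced a process with finitely many levels, and proved that it applies to every power series solution of an analytic linear $q$-difference equation. We write $\CC\{x\}^d_{q;K}$ for the space of series that are $Gq$-summable in the direction $d$ with set of levels $K$, and $\cS^d_q$ for the sum. The definitions are recalled in Section~\ref{sec:def}.

The map $\cS_q^d$ is known to be $\CC\{x\}$-linear and to commute with $\sq$. Dreyfus and Zhang \cite{DZ} treated the product of two \emph{generic $q$-Gevrey series}, that is, of two solutions of linear equations whose only slope is $1$. They proved, for real $q$, that it is summable with levels $(1,2)$ and that its sum is the product of the sums. They conjectured that $\cS^d_q$ is a ring morphism, and expected their result to extend to non-real $q$ if half-lines are replaced by spirals. Our main result settles both questions. For finite sets $K,K'\subset(0,+\infty)$, put
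$$K*K'=K\cup K'\cup\{k+k':k\in K,\ k'\in K'\}.$$

\begin{thm}\label{thm:main}
Let $q\in\CC$ with $|q|>1$, let $d\in\RR$, and let $K,K'$ be finite subsets of $(0,+\infty)$.
\begin{enumerate}
\item If $\hat f\in\CC\{x\}^d_{q;K}$ and $\hat f'\in\CC\{x\}^d_{q;K'}$, then $\hat f\hat f'\in\CC\{x\}^d_{q;K*K'}$ and
$$\cS^d_q(\hat f\hat f')=\cS^d_q(\hat f)\,\cS^d_q(\hat f').$$
Hence $\CC\{x\}^d_q=\bigcup_K\CC\{x\}^d_{q;K}$ is a ring, on which $\cS^d_q$ is an injective ring morphism commuting with $\sq$.
\item The set $K*K'$ is optimal: if $\CC\{x\}^d_{q;K}\cdot\CC\{x\}^d_{q;K'}\subset\CC\{x\}^d_{q;L}$, then $K*K'\subset L$.
\item The units of $\CC\{x\}^d_q$ are the convergent series with nonzero constant term.
\end{enumerate}
\end{thm}

The theorem of \cite{DZ} is the case of (1) where $q$ is real, $K=K'=\{1\}$ and both series are generic. Assertion (3) says that no divergent series has a multisummable inverse. An obstruction of this kind for $\hat E_q$ was observed in an early version of \cite{DZ}.

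One motivation given in \cite{DZ} for the conjecture was to obtain Stokes operators and a density theorem as in the differential case. We carry this out; the objects in the next statement are defined in \S\ref{ss:galois}.

\begin{thm}\label{thm:density}
Let $|q|>1$ and let $M$ be a $q$-difference module over $\CC(\{x\})$, with arbitrary slopes. The Stokes operators $\St^{d,d'}$ defined by $Gq$-summation belong to the Galois group of $M$. Together with the formal Galois group, they generate a Zariski-dense subgroup.
\end{thm}

Density theorems are already known for other Stokes operators, which come from the summation along discrete $q$-spirals studied in \cite{RSZ}. They are due to Ramis and Sauloy \cite{RS} for integral slopes; see Sauloy \cite{Sa20} for arbitrary slopes. We follow their Tannakian approach. What is new in Theorem~\ref{thm:density} is that the operators are those of the $Gq$-sum.

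The proof in \cite{DZ} reduces to explicit $q$-Euler series. Ours rests on a description of multisummability in which no integral transform appears: a series is summable if and only if it can be joined to a holomorphic function by a finite chain of almost holomorphic functions with Gaussian bounds. Such chains are easy to multiply. The idea is adapted from the quasi-functions of Malgrange and Ramis \cite{MR}, with $\bar\partial$-estimates in the spirit of Dyn'kin \cite{Dy} in place of cochains.

The paper is organized as follows.

{\bf Section \ref{sec:def}:} We define the $Gq$-summation for complex $q$, introduce chains, and state the characterization, Theorem~\ref{thm:chain}.

{\bf Section \ref{sec:chain}:} We prove Theorem~\ref{thm:chain} and draw its first consequences.

{\bf Section \ref{sec:product}:} We multiply chains and prove Theorem~\ref{thm:main}.

{\bf Section \ref{sec:galois}:} We apply these results to $q$-difference modules and prove Theorem~\ref{thm:density}.

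\section{$Gq$-summation in logarithmic coordinates}\label{sec:def}

Fix $h$ with $e^h=q$, taken real if $q>1$, and put $q^a=e^{ah}$. We identify the Riemann surface of the logarithm with $\CC$ through $x=e^t$, and we always write
$$t=hs+i\theta,\qquad u=hv+i\eta\qquad(s,\theta,v,\eta\in\RR).$$
With $\lambda=\frac12\re h>0$ and $\nu=\frac12\re(1/h)>0$, one has
\begin{equation}\label{eq:mod}
|e^t|=e^{2\lambda s},\qquad |e^{t^2/2h}|=e^{\lambda s^2-\nu\theta^2}.
\end{equation}
The line $\ell_\eta=h\RR+i\eta$ corresponds to the spiral $q^\RR e^{i\eta}$, which is a half-line if $q>1$. The half-plane $\Pi_R=\{t:s\le-R\}$, where $R>0$, corresponds to a punctured disc. The operator $\sq$ becomes $t\mapsto t+h$. The letters $C$ and $A$ denote positive constants that may change from one occurrence to the next, and $v_+=\max(v,0)$.

\subsection{The spaces $\CC\{x\}^d_{q;K}$}
For $k>0$, using the principal square root, set
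$$g_k(t)=\sqrt{\frac k{2\pi h}}\,e^{-kt^2/2h},\qquad g^*_k(t)=\sqrt{\frac k{2\pi h}}\,e^{kt^2/2h}.$$
The formal $q$-Borel transform and the $q$-Laplace transform of level $k$ are
$$\hat\cB_k\Big(\sum_{n\ge0}c_nx^n\Big)=\sum_{n\ge0}c_nq^{-n^2/2k}e^{nu},\qquad
\cL^\eta_k\phi(t)=\int_{\ell_\eta}g_k(t-u)\phi(u)\,du .$$
We will use four Gaussian integrals. For $n\in\ZZ$,
\begin{equation}\label{eq:G1}
\cL_k^\eta(e^{nu})=q^{n^2/2k}e^{nt},\qquad \int_\RR g_k^*(t-u)e^{nt}\,d\theta=q^{-n^2/2k}e^{nu}.
\end{equation}
If $k,\kappa,l>0$ satisfy $1/k=1/\kappa+1/l$, then
\begin{equation}\label{eq:G2}
\int_{\ell_\eta}g_l(t-u)g_\kappa(u-z)\,du=g_k(t-z),\qquad
\int_{\ell_\eta}g_\kappa(u-z)g^*_k(t-z)\,dz=g^*_l(t-u).
\end{equation}

Let $\HH^d_\kappa$ be the space of functions $\phi$ that are holomorphic in some strip $|\eta-d|<\varepsilon$ and satisfy there
\begin{equation}\label{eq:H}
|\phi(u)|\le C\exp(\kappa\lambda v_+^2+Cv_+).
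\end{equation}
For such a $\phi$, it follows from \eqref{eq:mod} that $\cL^\eta_\kappa\phi$ is holomorphic on some $\Pi_R$, and is bounded there when $\theta$ is bounded. By Cauchy's theorem, it does not depend on $\eta\in(d-\varepsilon,d+\varepsilon)$.

Given $K=\{k_1<\dots<k_p\}\subset(0,+\infty)$, we put
$$k_0=0,\qquad k_{p+1}=+\infty,\qquad \frac1{\kappa_j}=\frac1{k_j}-\frac1{k_{j+1}}\quad(1\le j\le p).$$

\begin{dfn}\label{def:sum}
A series $\hat f\in\CC[[x]]$ belongs to $\CC\{x\}^d_{q;K}$ if there are functions $\phi_j\in\HH^d_{\kappa_j}$, $1\le j\le p$, such that for $v\ll0$ the series $\hat\cB_{k_1}\hat f$ converges and
$$\phi_1=\hat\cB_{k_1}\hat f,\qquad\phi_{j+1}=\cL^d_{\kappa_j}\phi_j\quad(1\le j<p).$$
Its $Gq$-sum is $\cS^d_q\hat f=\cL^d_{\kappa_p}\phi_p$, regarded as a germ of holomorphic function on the half-planes $\Pi_R$. We call $\phi_j$ the Borel function of level $k_j$. For $K=\emptyset$, we take $\CC\{x\}$ with the usual sum.
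\end{dfn}

\begin{rmk}
For $q>1$ this is the summation of \cite{MZ,DZ}. The transforms used there are $\hat\cB_k\hat f(u+h/2k)$ and $\cL_k\phi(t-h/2k)$. Translations by $h\RR$ preserve the spaces $\HH_\kappa^d$ and commute with the Laplace transforms. They cancel in the end, because $\sum_j1/\kappa_j=1/k_1$.
\end{rmk}

Since $\hat\cB_{k_1}\hat f$ is $2\pi i$-periodic, summability depends only on $d$ modulo $2\pi$, and
\begin{equation}\label{eq:monodromy}
\cS_q^{d-2\pi}\hat f(t)=\cS^d_q\hat f(t+2\pi i).
\end{equation}
The substitution $x\mapsto e^{id}x$ reduces any direction to $d=0$. We define chains in this direction only.

\subsection{Summable series in terms of chains}
Let $\bD=\partial_s+ih\,\partial_\theta$. This is a nonzero constant multiple of $\partial/\partial\bar t$, so a $C^1$ function is holomorphic if and only if it is killed by $\bD$.

For $a,b\ge0$, let $\cW(a,b)$ be the space of functions $G$, continuous on some $\Pi_R$, such that for some $C,\varepsilon>0$
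\begin{equation}\label{eq:W}
|G(t)|\le C\exp\big(-a\lambda s^2+C|s|+b(\nu\theta^2-\varepsilon|\theta|)\big)\qquad(t\in\Pi_R).
\end{equation}
We also set $\cW(+\infty,b)=\{0\}$. Since $\nu\theta^2-\varepsilon|\theta|$ is bounded below, $\cW(a,b)$ increases when $a$ decreases or $b$ increases. Moreover,
\begin{equation}\label{eq:Wprod}
\cW(a,b)\cdot\cW(a',b')\subset\cW(a+a',b+b').
\end{equation}

\begin{dfn}\label{def:chain}
A $K$-chain for $\hat f=\sum c_nx^n$ is a family $(F_0,\dots,F_p)$ of $C^1$ functions on some $\Pi_R$ with the following properties.
\begin{itemize}
\item[(C0)] $F_0$ is $2\pi i$-periodic, and $F_0-\sum_{n<N}c_ne^{nt}=O(|e^t|^N)$ for every $N\ge0$.
\item[(C1)] $F_j-F_{j-1}\in\cW(k_j,k_j)$ for $1\le j\le p$.
\item[(C2)] $\bD F_j\in\cW(k_{j+1},k_j)$ for $0\le j\le p$. In particular, $F_p$ is holomorphic.
\end{itemize}
\end{dfn}

\begin{thm}\label{thm:chain}
A series $\hat f$ belongs to $\CC\{x\}^0_{q;K}$ if and only if it has a $K$-chain. In that case every $K$-chain for $\hat f$ satisfies $F_p=\cS^0_q\hat f$, and for $|\eta|$ small
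\begin{equation}\label{eq:borel}
\phi_j(u)=\lim_{s\to-\infty}\int_\RR F_j(t)\,g^*_{k_j}(t-u)\,d\theta\qquad(1\le j\le p).
\end{equation}
\end{thm}

\section{$Gq$-summable series in terms of chains}\label{sec:chain}

This section is devoted to Theorem~\ref{thm:chain}. In \S\ref{ss:direct} we build a chain by truncating the series and the Laplace integrals. In \S\ref{ss:converse} we recover the Borel functions from an arbitrary chain. The theorem is obvious for $K=\emptyset$, so we assume $p\ge1$.

\subsection{Construction of a chain}\label{ss:direct}

\begin{prop}\label{prop:direct}
Every $\hat f=\sum c_nx^n\in\CC\{x\}^0_{q;K}$ has a $K$-chain.
\end{prop}

\begin{proof}
Suppose that all the $\phi_j$ satisfy \eqref{eq:H} for $|\eta|<2\varepsilon$, with a common constant $C_0$. Put $b_n=c_nq^{-n^2/2k_1}$. Choose $R_0>0$ so large that the identities of Definition~\ref{def:sum} hold for $v\le-R_0$, and that
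\begin{equation}\label{eq:R0}
|b_n|\le C\,2^{-n}e^{2\lambda nR_0},\qquad 2\lambda\kappa_jR_0\ge C_0+1\quad(1\le j\le p).
\end{equation}
Let $t\in\Pi_R$ with $R$ large. All the integrals below are taken along $\ell_\eta$ with $\eta=\varepsilon\tanh\theta$. This choice gives
\begin{equation}\label{eq:eta}
(\theta-\eta)^2\le\theta^2-2\varepsilon|\theta|+C .
\end{equation}
Put $T_j=|s|(k_{j+1}-k_j)/k_j$ for $1\le j<p$, and $T_p=+\infty$. For $j<p$ one has
\begin{equation}\label{eq:T}
\kappa_jT_j=k_{j+1}|s|,\qquad(\kappa_j-k_j)T_j=k_j|s|.
\end{equation}
Let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. Define
$$F_0(t)=\sum_{n\ge0}\chi(n-k_1|s|)\,c_ne^{nt},\qquad F_j(t)=\cL_{k_j}\big(\one_{v\le T_j}\,\phi_j\big)(t)\quad(1\le j\le p).$$
In particular, $F_p=\cS^0_q\hat f$ is holomorphic.

\emph{Step 1: conditions (C0) and (C2).}
Let $N=\lfloor k_1|s|\rfloor$. One has
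\begin{equation}\label{eq:term}
|c_ne^{nt}|\le CA^n\exp\big(\lambda n^2/k_1+2\lambda ns\big)=CA^n\exp\big(-k_1\lambda s^2+\lambda(n+k_1s)^2/k_1\big).
\end{equation}
For $n\le N+1$ this is at most $C(Ae^{\lambda s})^n$. Hence, for fixed $n_0$, the terms of $F_0$ of index $n\ge2n_0$ add up to $O(|e^t|^{n_0})$, and (C0) follows. Only the index $n=N+1$ contributes to $\bD F_0$ and to $F_0-\sum_{n\le N}c_ne^{nt}$. By \eqref{eq:term}, both are $O(e^{-k_1\lambda s^2+C|s|})$. This gives (C2) for $j=0$.

For $1\le j<p$, the integral defining $F_j$ is a holomorphic function of $t$ and of its endpoint $\zeta=hT_j+i\eta$. Hence $F_j$ is smooth, and
$$\bD F_j=g_{k_j}(t-\zeta)\,\phi_j(\zeta)\,\bD\zeta .$$
Here $\bD\zeta$ is bounded, and $\kappa_jT_j^2-k_j(T_j-s)^2=-k_{j+1}s^2$. Together with \eqref{eq:mod}, \eqref{eq:H} and \eqref{eq:eta}, this gives (C2).

It remains to prove (C1). Fix $0\le j<p$ and put $l=k_{j+1}$. Call a quantity \emph{negligible} if it is
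$$O\big(\exp(-l\lambda s^2+C|s|+l\nu(\theta-\eta)^2)\big),$$
uniformly in $t$. By \eqref{eq:eta}, it suffices to show that $F_{j+1}-F_j$ is negligible. We compare both terms with
$$I=\cL_l\big(\one_{v\le-R_0}\,\phi_{j+1}\big)(t).$$
In each estimate, the factor $e^{l\nu(\theta-\eta)^2}$ comes from $|g_l(t-u)|$, and we omit it.

\emph{Step 2: $F_{j+1}-I$ is negligible.}
This is an integral over $-R_0<v\le T_{j+1}$. The range $-R_0<v\le0$ contributes $O(e^{-l\lambda(|s|-R_0)^2})$. For $0\le v\le T_{j+1}$ one has $(\kappa_{j+1}-l)v\le l|s|$, by \eqref{eq:T} or because $\kappa_p=k_p$. Therefore
$$\kappa_{j+1}v^2-l(v-s)^2\le-ls^2-l|s|v .$$
For $R$ large, this range contributes $O(e^{-l\lambda s^2})$.

\emph{Step 3: $I-F_0$ is negligible when $j=0$.}
Let $P(u)=\sum_{n\le N}b_ne^{nu}$. By \eqref{eq:G1} and Step 1, $F_0-\cL_lP$ is negligible. By \eqref{eq:R0}, considering separately $v\le-R_0$ and $v>-R_0$, one has on the whole line
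$$\big|\one_{v\le-R_0}\,\phi_1-P\big|\le C\,e^{2\lambda N(v+R_0)} .$$
Thus $I-\cL_lP$ is negligible, because
$$\int_\RR e^{2\lambda N(v+R_0)-l\lambda(v-s)^2}dv=C\exp\big(2\lambda NR_0-l\lambda s^2+\lambda(N+ls)^2/l\big).$$

\emph{Step 4: $I-F_j$ is negligible when $j\ge1$.}
Write $\kappa=\kappa_j$, $T=T_j$ and $z=hw+i\eta$. By \eqref{eq:G2}, $F_j=\cL_l\cL_\kappa(\one_{w\le T}\phi_j)$. Since $\phi_{j+1}=\cL_\kappa\phi_j$ for $v\le-R_0$, we get
$$I-F_j=\Big(\iint_{v\le-R_0,\ w>T}-\iint_{v>-R_0,\ w\le T}\Big)\,g_l(t-u)\,g_\kappa(u-z)\,\phi_j(z)\,dz\,du .$$
In the part $w<0$ of the second domain, the integral in $w$ is bounded. The remaining integral in $v$ is $O(e^{-l\lambda(|s|-R_0)^2})$. For $w\ge0$, the integrand is $O(e^{\lambda E+C_0w})$, where, by \eqref{eq:T},
$$E=\kappa w^2-\kappa(w-v)^2-l(v-s)^2=-ls^2+2\kappa v(w-T)-(\kappa+l)v^2 .$$
On the first domain, \eqref{eq:R0} gives $2\lambda\kappa v(w-T)+C_0w\le C_0T-(w-T)$. On the part $0\le w\le T$ of the second, the same expression is at most $(2\lambda\kappa R_0+C_0)T$. Since $T=O(|s|)$, both integrals are negligible. This proves (C1).
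\end{proof}

\subsection{The Borel functions of a chain}\label{ss:converse}
Let $(F_0,\dots,F_p)$ be any $K$-chain for $\hat f$, defined on $\Pi_R$. Set
$$J_k[G](s,u)=\int_\RR G(t)\,g_k^*(t-u)\,d\theta .$$
If $G\in\cW(a,b)$ with $b\le k$, then \eqref{eq:mod} and \eqref{eq:W} give, for $|\eta|$ small enough,
\begin{equation}\label{eq:J}
\int_\RR|G(t)\,g_k^*(t-u)|\,d\theta\le C\exp\big(-a\lambda s^2+C|s|+k\lambda(s-v)^2\big).
\end{equation}
Indeed, the term $-\varepsilon|\theta|$ ensures convergence when $b=k$. If $b<k$, the estimate holds for $\eta$ in any bounded set. By (C0) and (C1), it applies to $G=F_j$ and $k\ge k_j$, with $a=0$ and without the term $C|s|$.

\begin{lem}\label{lem:stokes}
Let $0\le j\le p$, let $k>0$ satisfy $k_j\le k\le k_{j+1}$, and let $|\eta|$ be small. If $k=k_{j+1}$, assume also that $v\ll0$. Then $B_k[F_j](u)=\lim_{s\to-\infty}J_k[F_j](s,u)$ exists and is holomorphic in $u$. For every $s_0\le-R$,
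\begin{equation}\label{eq:B}
B_k[F_j](u)=J_k[F_j](s_0,u)-\int_{-\infty}^{s_0}J_k[\bD F_j](s,u)\,ds .
\end{equation}
Moreover, for $j<p$ and $v\ll0$,
\begin{equation}\label{eq:link}
B_{k_{j+1}}[F_j](u)=B_{k_{j+1}}[F_{j+1}](u).
\end{equation}
\end{lem}

\begin{proof}
As $g^*_k$ is holomorphic, $\partial_s(F_jg_k^*)=(\bD F_j)g^*_k-ih\,\partial_\theta(F_jg_k^*)$. Integrate this over $[s_1,s_0]\times\RR$. The last term gives zero, since $F_jg^*_k\to0$ as $|\theta|\to\infty$, uniformly on $[s_1,s_0]$. We may then let $s_1\to-\infty$, by (C2) and \eqref{eq:J}. This is clear if $k<k_{j+1}$. If $a=k$, the right-hand side of \eqref{eq:J} is, for $v<0$,
$$C\exp\big(k\lambda v^2-(2k\lambda|v|-C)|s|\big),$$
which decays exponentially in $|s|$ once $v\ll0$. This proves \eqref{eq:B}. The same bound applies to $F_{j+1}-F_j$ by (C1), and gives \eqref{eq:link}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
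In view of Proposition~\ref{prop:direct}, it remains to show that the functions $\phi_j=B_{k_j}[F_j]$ satisfy Definition~\ref{def:sum}, and that $\cL^0_{\kappa_p}\phi_p=F_p$.

\emph{Step 1: $\phi_j\in\HH^0_{\kappa_j}$.}
For $v\le-R$, take $s_0=v$ in \eqref{eq:B}. The first term is bounded. So is the second, because $(s-v)^2\le s^2$ for $s\le v$. For $v\ge-R$, take $s_0=-R$. The first term is $O(e^{k_j\lambda(v+R)^2})$, and $k_j\le\kappa_j$. The second term vanishes if $j=p$. If $j<p$, it is $O(e^{\kappa_j\lambda v^2+C|v|})$, by \eqref{eq:J} and the identity
$$-k_{j+1}s^2+k_j(s-v)^2=\kappa_jv^2-(k_{j+1}-k_j)\big(s+\kappa_jv/k_{j+1}\big)^2 .$$

\emph{Step 2: $\phi_1=\hat\cB_{k_1}\hat f$ for $v\ll0$.}
Expand $F_0(t)=\sum_{n\in\ZZ}c_n(s)e^{nt}$ in a Fourier series in $\theta$. Then
$$c_n(s)=\frac1{2\pi}\int_0^{2\pi}F_0\,e^{-nt}d\theta,\qquad \frac{dc_n}{ds}=\frac1{2\pi}\int_0^{2\pi}(\bD F_0)\,e^{-nt}d\theta .$$
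By (C0), $c_n(s)\to c_n$ as $s\to-\infty$, where $c_n=0$ for $n<0$. Also, the $c_n(s)$ with $n<0$ are uniformly bounded. For $n\ge0$, (C2) gives, uniformly in $s$,
$$|c_n(s)|\le|c_n(-R)|+C\int_0^\infty e^{-k_1\lambda y^2+(C+2\lambda n)y}\,dy\le CA^ne^{\lambda n^2/k_1}.$$
By \eqref{eq:G1}, $J_{k_1}[F_0](s,u)=\sum_nc_n(s)q^{-n^2/2k_1}e^{nu}$. For $v\ll0$, dominated convergence shows that $\hat\cB_{k_1}\hat f$ converges and equals $B_{k_1}[F_0]$. The latter is $\phi_1$ by \eqref{eq:link}.

\emph{Step 3: $\cL^0_{\kappa_j}\phi_j=\phi_{j+1}$ for $j<p$ and $v\ll0$.}
Apply $\cL^0_{\kappa_j}$ to \eqref{eq:B}, with $k=k_j$ and $s_0=-R$, and evaluate at $u=hv$. One has
$$\int_\RR e^{k_j\lambda(s-w)^2-\kappa_j\lambda(w-v)^2}dw=Ce^{k_{j+1}\lambda(s-v)^2}.$$
So, by \eqref{eq:J}, all the integrals converge absolutely for $v\ll0$. By Fubini's theorem and \eqref{eq:G2}, the result is the right-hand side of \eqref{eq:B} with $k=k_{j+1}$. Thus $\cL^0_{\kappa_j}\phi_j=B_{k_{j+1}}[F_j]=\phi_{j+1}$ on a half-line, by \eqref{eq:link}. Analytic continuation extends this to a half-strip.

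\emph{Step 4: $\cL^0_{\kappa_p}\phi_p=F_p$.}
Put $k=k_p=\kappa_p$. As $\bD F_p=0$, we have $\phi_p(hv)=J_k[F_p](s,hv)$ for every $s\le-R$, that is,
$$\phi_p(hv)\,e^{-khv^2/2+khsv}=\sqrt{\frac k{2\pi h}}\int_\RR F_p(t)\,e^{kt^2/2h}\,e^{-ik\theta v}\,d\theta .$$
The function $F_p(t)e^{kt^2/2h}$ is continuous and integrable in $\theta$. For $s\ll0$, the left-hand side is integrable in $v$ by Step 1. Fourier inversion gives $F_p(t)=\int_\RR g_k(t-hv)\phi_p(hv)\,h\,dv$, as required.
\end{proof}

\subsection{First consequences}

\begin{cor}\label{cor:basic}
Let $\hat f\in\CC\{x\}^d_{q;K}$ with $K\ne\emptyset$, and let $F=\cS^d_q\hat f$.
\begin{enumerate}
\item If $K\subset L$, then $\hat f\in\CC\{x\}^d_{q;L}$, with the same sum and the same Borel functions at the levels in $K$. For $l\in L\setminus K$, the Borel function of level $l$ extends to an entire function of $u$.
\item One has $\sq\hat f\in\CC\{x\}^d_{q;K}$, with sum $F(t+h)$. If $\hat f(0)=0$, then $\hat f/x\in\CC\{x\}^d_{q;K}$, with sum $e^{-t}F$.
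\item The function $F$ is asymptotic to $\hat f$ as $s\to-\infty$ with $\theta$ bounded. On some $\Pi_R$, one has $F=O(e^{C\theta^2})$ and
\begin{equation}\label{eq:var}
F(t+2\pi i)-F(t)=O\big(\exp(-k_1\lambda s^2+k_p\nu\theta^2+C|t|)\big).
\end{equation}
If $F$ is $2\pi i$-periodic, then $\hat f$ converges.
\end{enumerate}
Assertions (1) and (2) also hold for $K=\emptyset$.
\end{cor}

\begin{proof}
We may assume that $d=0$. Let $(F_j)$ be a $K$-chain for $\hat f$.

(1) To each $l\in L\cup\{0\}$, attach the function $F_j$ such that $k_j\le l<k_{j+1}$. By the monotonicity of $\cW(a,b)$, this is an $L$-chain, and Theorem~\ref{thm:chain} gives the first claim. If $k_j<l<k_{j+1}$, the Borel function of level $l$ is given by \eqref{eq:B} with $k=l$. In this case the integrals converge locally uniformly for $u\in\CC$.

(2) Use the chains $(F_j(t+h))$ and $(e^{-t}F_j)$.

(3) Write $F=F_0+\sum_{j\ge1}(F_j-F_{j-1})$. The asymptotic expansion and both estimates follow from (C0) and (C1). If $F$ is periodic, it is a bounded holomorphic function of $x$ in a punctured disc, and its Taylor series is $\hat f$.
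\end{proof}

Thus $\cS^d_q$ is a well-defined injective linear map on $\CC\{x\}^d_q$, and it commutes with $\sq$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:product}

The three assertions are proved in turn. Throughout this section we take $d=0$.

\subsection{The product of two chains}
Let $(F_0,\dots,F_p)$ be a $K$-chain for $\hat f$, and let $(F'_0,\dots,F'_{p'})$ be a $K'$-chain for $\hat f'$. Primes do not denote derivatives here. Put $H_0=F_0$ and $H_i=F_i-F_{i-1}$, and define $H'_j$ in the same way. Then
$$H_i\in\cW(k_i,k_i)\quad(0\le i\le p),\qquad H'_j\in\cW(k'_j,k'_j)\quad(0\le j\le p').$$
The sums $k_i+k'_j$ form the set $\{0\}\cup(K*K')$. Write its elements as $0=l_0<l_1<\dots<l_r$, and put $l_{r+1}=+\infty$.

\begin{lem}\label{lem:product}
The functions
$$\Phi_n=\sum_{k_i+k'_j\le l_n}H_iH'_j\qquad(0\le n\le r)$$
form a $(K*K')$-chain for $\hat f\hat f'$, and $\Phi_r=F_pF'_{p'}$.
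\end{lem}

\begin{proof}
The last claim is clear, and $\Phi_0=F_0F'_0$ satisfies (C0). The difference $\Phi_n-\Phi_{n-1}$ is the sum of the $H_iH'_j$ with $k_i+k'_j=l_n$, so (C1) follows from \eqref{eq:Wprod}.

To prove (C2), fix $n$. If $k'_j\le l_n$, let $i(j)$ be the largest $i$ such that $k_i+k'_j\le l_n$. Define $j(i)$ symmetrically. Apply the Leibniz rule, and sum first over the index of the differentiated factor. These sums telescope, and we obtain
$$\bD\Phi_n=\sum_{k'_j\le l_n}H'_j\,\bD F_{i(j)}+\sum_{k_i\le l_n}H_i\,\bD F'_{j(i)} .$$
Consider a term of the first sum, and put $i=i(j)$. If $i=p$, the term vanishes. Otherwise it belongs to $\cW(k_{i+1}+k'_j,\,k_i+k'_j)$, by (C2) and \eqref{eq:Wprod}. By the choice of $i$, we have $k_i+k'_j\le l_n$ and $k_{i+1}+k'_j\ge l_{n+1}$. So the term belongs to $\cW(l_{n+1},l_n)$. The second sum is treated in the same way.
\end{proof}

Assertion (1) of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:product}, Theorem~\ref{thm:chain} and Corollary~\ref{cor:basic}.

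\subsection{Optimality of the levels}
By Corollary~\ref{cor:basic}~(1), a series having a Borel function of level $l$ that is not entire cannot belong to $\CC\{x\}^0_{q;L}$ unless $l\in L$. Indeed, one computes this function with the union of the two sets of levels. For $k>0$, let
$$\hat e_k=\sum_{n\ge0}(-1)^nq^{n^2/2k}x^n\in\CC\{x\}^0_{q;\{k\}} .$$
Its Borel function is $1/(1+e^u)$, which is not entire. Considering the products $\hat e_k\cdot1$ and $1\cdot\hat e_{k'}$, we see that the set $L$ in assertion (2) contains $K\cup K'$. The following lemma completes the proof of (2).

\begin{lem}
Let $k,k'>0$ and $l=k+k'$. The Borel function $\phi$ of level $l$ of $\hat e_k\hat e_{k'}\in\CC\{x\}^0_{q;\{k,k',l\}}$ is not entire.
\end{lem}

\begin{proof}
Put $\mu_k(y)=e^{-hy^2/2k}/(1+e^{hy/k})$. The substitution $u=hy/k$ shows that $e^{kt^2/2h}\cS^0_q\hat e_k$ is a nonzero constant multiple of $\int_\RR\mu_k(y)e^{ty}dy$. By assertion (1), $\cL^0_l\phi=\cS^0_q\hat e_k\cdot\cS^0_q\hat e_{k'}$. Since the two-sided Laplace transform is injective, there is $c\ne0$ such that
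$$c\,\phi(hy/l)\,e^{-hy^2/2l}=\int_\RR\mu_k(w)\,\mu_{k'}(y-w)\,dw\qquad(y\in\RR).$$
Let $\varpi=\pi i/h$, so that $\im\varpi>0$. The function $\mu_k$ has simple poles at the odd multiples of $k\varpi$, and it has Gaussian decay at both ends of every horizontal strip. Hence the right-hand side continues analytically to $|\im y|<l\im\varpi$. The continuation is obtained by integrating over any horizontal line on which $|\im w|<k\im\varpi$ and $|\im(y-w)|<k'\im\varpi$.

When $\im y$ is slightly less than $l\im\varpi$, move this line just above the pole $w=k\varpi$. The new integral is holomorphic near $y=l\varpi$. The residue adds a nonzero multiple of $\mu_{k'}(y-k\varpi)$, which has a pole at $y=l\varpi$.
\end{proof}

\subsection{The units, and end of the proof}
Suppose that $\hat f$ and $1/\hat f$ both belong to $\CC\{x\}^0_q$, and let $F=\cS^0_q\hat f$. By assertion (1) and Corollary~\ref{cor:basic}~(3), $F$ has no zero on some $\Pi_R$, and $\log|F|=O(1+\theta^2)$ there. We increase $R$ and apply the gradient estimate for harmonic functions on discs of a fixed radius. This gives $\partial_tF/F=O(1+\theta^2)$. Hence
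$$W(t)=\frac1{t^2}\int_t^{t+2\pi i}\frac{\partial_zF(z)}{F(z)}\,dz$$
is holomorphic and bounded on $\Pi_R$.

As $s\to-\infty$ with $\theta$ bounded, $F$ tends to $\hat f(0)\ne0$. So \eqref{eq:var} shows that $W=O(e^{-cs^2})$ on the half-line $\theta=0$, for some $c>0$. This half-line divides $\Pi_R$ into two sectors of opening less than $\pi$. For every $n\ge0$, the Phragm\'en-Lindel\"of principle shows that $e^{-nt}W$ is bounded on each sector, hence on $\Pi_R$. It is then bounded by its supremum on the boundary of $\Pi_R$, so that
$$|W(t)|\le e^{2\lambda n(s+R)}\sup|W| .$$
Letting $n\to\infty$ gives $W=0$. Thus $F$ is $2\pi i$-periodic and $\hat f$ converges. The converse is obvious, and Theorem~\ref{thm:main} is proved.\qed

\section{Stokes operators and proof of Theorem \ref{thm:density}}\label{sec:galois}

We first show that formal solutions are summable for every complex $q$. We then define the Stokes operators, and finally prove that a formal solution without Stokes phenomenon converges.

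Put $\cA^d_K=\CC\{x\}^d_{q;K}[1/x]$ and $\cA^d=\bigcup_K\cA^d_K$. By Theorem~\ref{thm:main}, each $\cA^d_K$ is a $\CC(\{x\})$-vector space, and $\cS_q^d$ extends to a morphism of $\CC(\{x\})$-algebras on $\cA^d$ that commutes with $\sq$. By Corollary~\ref{cor:basic}~(2), $\cA^d_K\cap\CC[[x]]=\CC\{x\}^d_{q;K}$.

\subsection{Summability of formal solutions}
A $q$-difference module $M$ over $\CC(\{x\})$ is given in a basis by a system $\sq Y=AY$, where now $A\in\GL_n(\CC(\{x\}))$. We use the following standard facts; see \cite{Sa04} and \cite[Chapters 2 and 3]{RSZ}.
\begin{itemize}
\item[(F1)] The module $M$ has a canonical slope filtration. In an adapted basis, $A$ is block upper triangular, and its diagonal blocks $A_1,A_2,\dots$ are pure of rational slopes $\mu_1<\mu_2<\cdots$. The block diagonal part defines the module $\gr M$, and $\gr$ is an exact faithful tensor functor. Slopes add under tensor products and change sign under duality.
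\item[(F2)] There is a unique isomorphism $\hat F_M:\gr M\to M$ over $\CC((x))$ that respects the filtrations and induces the identity on $\gr M$. Its matrix is block unipotent. It is functorial in $M$ and compatible with tensor products.
\item[(F3)] A pure system of integral slope $\mu$ is equivalent over $\CC(\{x\})$ to one with matrix $x^\mu\Gamma$, where $\Gamma$ is constant and invertible. Ramification of $x$ preserves purity and rescales the slopes.
\end{itemize}
If $A$ is pure of slope $-r/m$ with $m\ge1$, then its $m$-th iterate is a pure $q^m$-difference system of slope $-r$, as one sees after ramification. We may apply (F3) to this iterate. So there is $P\in\GL_n(\CC(\{x\}))$ such that $\sq\hat y=A\hat y+\hat b$ implies, for $\hat z=P\hat y$,
\begin{equation}\label{eq:normal}
x^r\sq^m\hat z=\Gamma\hat z+\hat g,\qquad\Gamma\in\GL_n(\CC).
\end{equation}
Here the entries of $\hat g$ are $\CC(\{x\})$-linear combinations of those of $\hat b,\sq\hat b,\dots,\sq^{m-1}\hat b$. If $r\le0$ and $\hat g$ converges, the recurrence for the coefficients shows that $\hat z$ converges. The same holds, for any $r$, if $\hat g=0$.

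\begin{lem}\label{lem:solve}
Let $\hat z\in\CC((x))^n$ satisfy \eqref{eq:normal} with $r\ge1$ and $\hat g\in(\cA^d_K)^n$. Put $k=r/m$. If $\Gamma$ has no eigenvalue on $q^\RR e^{ird}$, then $\hat z\in(\cA^d_{K\cup\{k\}})^n$.
\end{lem}

\begin{proof}
We may assume that $k\in K$ and, after removing the polar part of $\hat z$, that $\hat z$ and $\hat g$ are power series. Let $\phi_j$ be the Borel functions of $\hat g$. For $l>0$, put
$$\tau_l=r\Big(\frac1k-\frac1l\Big),\qquad\Theta_l\psi(u)=q^{-r^2/2l}e^{ru}\psi(u+h\tau_l).$$
One has $\hat\cB_l\,x^r\sq^m=\Theta_l\hat\cB_l$. The identity $g_\kappa(t-u)e^{ru}=q^{r^2/2\kappa}e^{rt}g_\kappa(t+hr/\kappa-u)$ gives $\cL^d_{\kappa_j}\Theta_{k_j}=\Theta_{k_{j+1}}\cL^d_{\kappa_j}$ for $j<p$.

The formal series $\psi_1=\hat\cB_{k_1}\hat z$ satisfies $\Gamma\psi_1=\Theta_{k_1}\psi_1-\phi_1$. As $\tau_{k_1}\le0$, its coefficients grow at most geometrically, so it converges for $v\ll0$. By induction on $j$, with $\psi_{j+1}=\cL_{\kappa_j}^d\psi_j$, it suffices to prove the following claim: a bounded holomorphic solution $\psi$ of
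$$\Theta_{k_j}\psi=\Gamma\psi+\phi_j$$
on a half-strip $|\eta-d|<\varepsilon$, $v\ll0$, extends to a solution with entries in $\HH^d_{\kappa_j}$.

If $k_j=k$, then $\psi=(q^{-r^2/2k}e^{ru}-\Gamma)^{-1}\phi_j$. By the hypothesis on $\Gamma$, the inverse matrix is holomorphic and bounded on a narrow strip around $\ell_d$, and the claim follows.

If $k_j\ne k$, put $\tau=|\tau_{k_j}|>0$. The equation continues $\psi$ to the whole strip, in steps of length $\tau$. Let $\rho(v)=\sup_\eta\|\psi(hv+i\eta)\|$, and let $w(v)=e^{\kappa_j\lambda v^2+av}$ with $a$ large. We must show that $\rho/w$ is bounded for $v\ge0$. In the next two inequalities, $C$ does not depend on $a$.

If $k_j>k$, then $\rho(v+\tau)\le Ce^{-2\lambda rv}(\rho(v)+w(v))$. The factor $Ce^{-2\lambda rv}$ is at most $\frac12$ for large $v$, so $\rho/w$ is bounded.

If $k_j<k$, then $\rho(v)\le Ce^{2\lambda rv}\rho(v-\tau)+Cw(v)$ for $v\ge\tau$. Now $k\ge k_{j+1}$, so $\kappa_j\tau\ge r$. Hence $Ce^{2\lambda rv}w(v-\tau)\le\frac12w(v)$ for $a$ large, and again $\rho/w$ is bounded.
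\end{proof}

For $q>1$, the next statement is a consequence of \cite[Th\'eor\`eme 3.3.5]{MZ}.

\begin{prop}\label{prop:summable}
There is a set $\Sigma_M\subset\RR$, a finite union of classes modulo $2\pi$, such that for $d\notin\Sigma_M$ the entries of $\hat F_M$, and of every formal solution of $M$, belong to $\cA^d$.
\end{prop}

\begin{proof}
For $i<j$, the blocks of $\hat F_M$ satisfy
$$\sq\hat F_{ij}=A_i\hat F_{ij}A_j^{-1}+\sum_{i<e\le j}A_{ie}\hat F_{ej}A_j^{-1},\qquad\hat F_{jj}=\mathrm{Id}.$$
The homogeneous part is pure of slope $\mu_i-\mu_j<0$. We conclude by descending induction on $i$, using \eqref{eq:normal} and Lemma~\ref{lem:solve}. Each block excludes finitely many directions modulo $2\pi$. Finally, a formal solution of $M$ is the image under $\hat F_M$ of a formal solution of $\gr M$, and the latter converges.
\end{proof}

\subsection{Stokes operators as Galois automorphisms}\label{ss:galois}
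Fix a base point $t_0\in\CC$. Let $\Seq$ be the ring of germs at infinity of complex sequences $(y_n)$, on which $\sq$ acts by $(y_n)\mapsto(y_{n-1})$; compare \cite{vdPS}. The evaluation
$$\ev(F)=\big(F(t_0-nh)\big)_{n\gg0}$$
is a morphism of difference rings from germs of holomorphic functions on the $\Pi_R$ to $\Seq$. In particular, $\Seq$ is a $\CC(\{x\})$-algebra.

Let $\omega(M)$ be the $\CC$-vector space of solutions of $M$ in $\Seq$. Every system has a fundamental matrix of solutions in $\Seq$, and the constants of $\Seq$ are $\CC$. Hence $\omega$ is a fibre functor, and so is $\omega\circ\gr$ by (F1). Let $\langle M\rangle$ be the Tannakian category generated by $M$; see \cite{DM}. The \emph{Galois group} and the \emph{formal Galois group} of $M$ are the algebraic groups
$$G=\mathrm{Aut}^\otimes\big(\omega\circ\gr|_{\langle M\rangle}\big),\qquad G_0=\mathrm{Aut}^\otimes\big(\omega|_{\langle\gr M\rangle}\big).$$
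The functor $\gr$ gives inclusions $G_0\subset G\subset\GL(\omega(\gr M))$. For $d,d'\notin\Sigma_M$, the \emph{Stokes operator} is
$$\St^{d,d'}=\ev\Big((\cS^d_q\hat F_M)^{-1}\,\cS^{d'}_q\hat F_M\Big)\in\GL(\omega(\gr M)).$$

\begin{prop}\label{prop:galois}
Let $d,d'\notin\Sigma_M$. For every $N\in\langle M\rangle$, the entries of $\hat F_N$ belong to $\cA^d$. Moreover $\St^{d,d'}\in G$, and it acts on $\omega(\gr N)$ as the unipotent map $\ev\big((\cS^d_q\hat F_N)^{-1}\cS^{d'}_q\hat F_N\big)$.
\end{prop}

\begin{proof}
Consider the modules $N$ for which $\hat F_N$ has entries in $\cA^d$. Since $\cA^d$ is a ring and $\hat F_N$ is unipotent, the inverse $\hat F_N^{-1}$ also has entries in $\cA^d$. By (F2), this class is therefore stable under direct sums, tensor products, duals and subquotients. It contains $M$, hence all of $\langle M\rangle$.

The map $\ev\circ\,\cS^d_q$ is a morphism of difference $\CC(\{x\})$-algebras, by Theorem~\ref{thm:main}. So (F2) shows that $N\mapsto\ev(\cS^d_q\hat F_N)$ is a tensor isomorphism from $\omega\circ\gr$ to $\omega$ on $\langle M\rangle$. Composing the one for $d'$ with the inverse of the one for $d$ gives an element of $G$, which acts as stated.
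\end{proof}

\subsection{Formal solutions without Stokes phenomenon}

\begin{lem}\label{lem:nostokes}
Let $\hat y$ be a formal solution of a $q$-difference system over $\CC(\{x\})$. Suppose that $\ev(\cS^d_q\hat y)$ is independent of $d$, for $d$ outside a finite union of classes modulo $2\pi$. Then $\hat y$ converges.
\end{lem}

\begin{proof}
Put the system in the triangular form (F1), and suppose that $\hat y$ diverges. Let $\hat y_i$ be its last divergent block. Then $\sq\hat y_i=A_i\hat y_i+b$ with $b$ convergent. So $\hat z=P\hat y_i$ satisfies \eqref{eq:normal} with $\hat g$ convergent, and necessarily $r\ge1$. By Lemma~\ref{lem:solve} with $K=\emptyset$, $\hat z$ is summable with the single level $k=r/m$, for $d$ outside finitely many classes modulo $2\pi$.

Fix a direction $d$ outside all the exceptional classes, and put
$$Z=\cS^d_q\hat z,\qquad\Delta(t)=Z(t+2\pi i)-Z(t).$$
By \eqref{eq:monodromy} and the hypothesis, for each $j\in\ZZ$ we have $\Delta(t_0+2\pi ij-nh)=0$ for all large $n$. On some $\Pi_R$, the function $\Delta$ satisfies $e^{rt}\Delta(t+mh)=\Gamma\Delta(t)$. Therefore it vanishes at every point of the lattice $t_0+h\ZZ+2\pi i\ZZ$ lying in a fixed half-plane $\Pi_{R'}$.

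By \eqref{eq:var} with $k_1=k_p=k$, each entry of $e^{kt^2/2h}\Delta(t)$ is $O(e^{C|t|})$ on such a half-plane. Carleman's formula \cite[\S3.7]{Ti} shows that a nonzero holomorphic function with this growth has only $O(\varrho\log\varrho)$ zeros of modulus at most $\varrho$ in any sector strictly inside the half-plane. The lattice has at least $c\varrho^2$ such points, for some $c>0$. Hence $\Delta=0$, and $\hat z$ converges by Corollary~\ref{cor:basic}~(3). This is a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:density}}
The Stokes operators belong to $G$ by Proposition~\ref{prop:galois}. Let $H\subset G$ be the Zariski closure of the group generated by them and by $G_0$. By Chevalley's theorem, $H$ is the stabilizer of a line $\ell$ in a representation of $G$. By Tannaka duality, this representation is $\omega(\gr N)$ for some $N\in\langle M\rangle$.

Since $\ell$ is stable under $G_0$, we have $\ell=\omega(\Lambda)$ for a submodule $\iota:\Lambda\hookrightarrow\gr N$ of rank one. In particular, $\Lambda$ is pure. The Stokes operators are unipotent and stabilize $\ell$, so they fix it pointwise. Now $\hat y=\hat F_N\circ\iota$ is a formal solution of the module $\Hom(\Lambda,N)$. By Proposition~\ref{prop:galois}, $\ev(\cS^d_q\hat y)$ does not depend on $d\notin\Sigma_M$.

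By Lemma~\ref{lem:nostokes}, $\hat y$ converges, so it is a morphism $\Lambda\to N$ over $\CC(\{x\})$. By (F2), $\hat F_N\circ\gr(\hat y)=\hat y$, whence $\gr(\hat y)=\iota$. The submodule $N'=\hat y(\Lambda)$ of $N$ therefore satisfies $\omega(\gr N')=\ell$. It follows that $\ell$ is stable under $G$, and so $H=G$.\qed

\end{document}
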